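# Stability domain of cnoidal waves in the parametrically driven, damped nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cnoidal waves of the parametrically driven, damped nonlinear Schrödinger equation can be stable against arbitrary bounded perturbations. For the cn wave of larger amplitude, an explicit curve divides the parameter plane in two. On one side the wave is unstable for every damping. On the other it is stable precisely when the damping is not below a finite threshold, for which we give an explicit bound. The threshold vanishes for long waves if the driving slightly exceeds the damping. The dn wave of larger amplitude is unstable everywhere except on a single curve, part of which does consist of stable waves.

## I. Introduction

A stationary pattern in an extended driven medium has to withstand perturbations whose wavelengths bear no relation to its own period. Stability of this kind has mostly been proved in perturbative regimes. For the Lugiato–Lefever equation, for instance, it is known near the onset of patterns [1] and for widely spaced solitons [2].

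We consider the parametrically driven, damped nonlinear Schrödinger (NLS) equation

$$
i\psi_t+\psi_{xx}-\psi+2|\psi|^2\psi=h\psi^*-i\gamma\psi,\qquad h\ge\gamma>0, \tag{1.1}
$$

which describes Faraday waves in a narrow channel [3] and many other parametrically pumped media. Throughout, we write

$$
s=\sqrt{h^2-\gamma^2}.
$$

The stability chart of the soliton of (1.1) was computed in [4]; see [5] for other nonlinearities and dimensions. Hu and Shen [6] have recently proved that the soliton is stable, for any damping, in an explicit range $0<s\le0.049\ldots$, and have characterised its first instability threshold.

Less is known about the four periodic waves $\mathrm{cn}^\pm$ and $\mathrm{dn}^\pm$, which carry an elliptic modulus $k$ as an extra parameter. Umeki [7] studied co-periodic perturbations numerically. Barashenkov and Molchan [8] proved that $\mathrm{cn}^-$ and $\mathrm{dn}^-$ are unstable whenever $h>\gamma$, and that $\mathrm{dn}^+$ is unstable if $(3-2k^2)s<1$. For the cn wave with $h=\gamma$, they excluded long-wavelength instabilities and located a damping threshold numerically. For $\mathrm{cn}^+$ with $h>\gamma$, they described the small eigenvalues in the limit $s\to0$. In the unperturbed NLS equation the cn wave is unstable, and its spectrum is known from integrability [9–11]. To our knowledge, no periodic wave of (1.1) has been proved stable against arbitrary perturbations.

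Our main result concerns $\mathrm{cn}^+$ and covers all values of its parameters. *The wave is spectrally stable if and only if*

$$
(3k^2-2)\,s\le k^2\qquad\text{and}\qquad\gamma\ge\gamma_c(k,s), \tag{1.2}
$$

*where the threshold $\gamma_c$ satisfies*

$$
0\le\gamma_c(k,s)<\frac52\,\frac{1+s}{2k^2-1}. \tag{1.3}
$$

Thus, above the explicit damping (1.3), the stability boundary is known exactly: it is $(3k^2-2)s=k^2$. We do not obtain $\gamma_c$ in closed form, but we sharpen (1.3) in two cases. For $h=\gamma$ we prove $\gamma_c\le2k\sqrt{1-k^2}/(2k^2-1)$. For $0<s<1/20$ we prove that $\gamma_c=0$ when $k$ is close enough to 1. If $s>0$ and both inequalities (1.2) are strict, the wave is also nonlinearly stable on any multiple of its period.

Our second result is that *the $\mathrm{dn}^+$ wave is unstable for all $h$, $\gamma$ and $k$, unless $s$ takes one particular value $s_*(k)>1$.* The exception is genuine: for small $k$ and sufficient damping, the waves with $s=s_*(k)$ are spectrally stable. For larger $k$ we leave this one curve undecided.

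The stability proof has two steps. We first confine the spectrum of the integrable case $h=\gamma$ by a convexity argument. We then compare each complex eigenvalue of the nonintegrable problem with an eigenvalue of the integrable one. The comparison uses only the signature of two quadratic forms and requires no small parameter.

## II. Periodic waves and the linearised problem

### A. The four waves

Let $k'=\sqrt{1-k^2}$ and let $K$ be the complete elliptic integral of the first kind. The waves are

$$
\Psi=b\,q(bx)\,e^{-i\theta_\pm},\qquad he^{2i\theta_\pm}=\pm s+i\gamma,\qquad b^2=\frac{1\pm s}{\omega},
$$

where the lower sign requires $s<1$, and either

$$
q=k\,\mathrm{cn}(X,k),\qquad\omega=2k^2-1,\qquad\tfrac12<k^2<1,
$$

or

$$
q=\mathrm{dn}(X,k),\qquad\omega=2-k^2,\qquad0<k<1 .
$$

In both cases $q''=\omega q-2q^3$, and $q^2$ has period $2K$. For the cn wave,

$$
q'^2=(k^2-q^2)(k'^2+q^2)\le\tfrac14 . \tag{2.1}
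$$

### B. Linearisation

We put $\psi=be^{-i\theta_\pm}(q+U+iV)$, $X=bx$ and $T=b^2t$. To first order in the real functions $U$ and $V$,

$$
U_T=\mathcal L_0V,\qquad V_T+2\Gamma V=-\mathcal L_1U, \tag{2.2}
$$

where

$$
\mathcal L=-\partial_X^2+\omega-2q^2,\qquad\mathcal L_0=\mathcal L-\varepsilon,\qquad\mathcal L_1=\mathcal L-4q^2,
$$

$$
\varepsilon=\pm\frac{2s}{b^2},\qquad\Gamma=\frac{\gamma}{b^2}.
$$

For $\mathrm{cn}^+$, the first inequality in (1.2) is the same as $\varepsilon\le k^2$, or $\max|\Psi|^2\ge2s$.

The operators $\mathcal L$ and $\mathcal L_1$ are one- and two-gap Lamé operators, with classical spectra [12]. Let $R=2\sqrt{1-k^2k'^2}$. For the cn wave,

$$
\begin{aligned}
\operatorname{spec}\mathcal L&=[-k'^2,0]\cup[k^2,\infty),\\
\operatorname{spec}\mathcal L_1&=[-\omega-R,-3k^2]\cup[0,3k'^2]\cup[R-\omega,\infty).
\end{aligned} \tag{2.3}
$$

The edges $0$ and $k^2$ of $\operatorname{spec}\mathcal L$ have the $2K$-antiperiodic eigenfunctions cn and sn. For the dn wave,

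$$
\begin{aligned}
\operatorname{spec}\mathcal L&=[0,k'^2]\cup[1,\infty),\\
\operatorname{spec}\mathcal L_1&=[-\omega-R,-3]\cup[-3k'^2,0]\cup[R-\omega,\infty).
\end{aligned} \tag{2.4}
$$

We shall work with functions satisfying

$$
u(X+2K)=e^{i\kappa}u(X), \tag{2.5}
$$

and with the scalar product $\langle f,g\rangle=\int_{-K}^Kf\bar g\,dX$. The eigenvalues of $\mathcal L$ under (2.5) are denoted by $\nu_1(\kappa)\le\nu_2(\kappa)\le\dots$, and $n(\cdot)$ is the number of negative eigenvalues of an operator.

When $0<\kappa<\pi$, each finite band contains exactly one eigenvalue, and no eigenvalue lies at a band edge. Hence $\mathcal L_1$ is then invertible, with

$$
n(\mathcal L_1)=1\ \text{ for cn},\qquad n(\mathcal L_1)=2\ \text{ for dn}. \tag{2.6}
$$

### C. The reduced eigenvalue problem

A wave is called (spectrally) stable if (2.2) has no solution of the form $e^{\eta T}\times$(bounded function of $X$) with $\operatorname{Re}\eta>0$. By Floquet theory and complex conjugation, it suffices to impose (2.5) with $0\le\kappa\le\pi$.

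As in [4,8], the damping can be removed by setting $z=-\eta(\eta+2\Gamma)$. This gives

$$
\mathcal L_1u=v,\qquad\mathcal L_0v=zu . \tag{2.7}
$$

Write $z=\alpha+i\beta$. The larger growth rate, $-\Gamma+\operatorname{Re}\sqrt{\Gamma^2-z}$, is nonpositive exactly when

$$
\beta^2\le4\Gamma^2\alpha, \tag{2.8}
$$

and is negative exactly when (2.8) is strict. The wave is therefore stable if and only if all eigenvalues of (2.7) satisfy (2.8). In particular, a negative $z$ means monotonic instability for every $\gamma$.

We record three general facts.

First, let $z\ne0$ and $\|v\|=1$, and put $F=\|\mathcal L_0v\|=|z|\,\|u\|$. Then

$$
z=\langle\mathcal L_0v,\mathcal L_1v\rangle=F^2-\langle\mathcal L_0v,(4q^2-\varepsilon)v\rangle .
$$

With $d=\max|4q^2-\varepsilon|$, it follows that

$$
|z-F^2|\le dF,\qquad|z|-\alpha\le\tfrac12d^2 . \tag{2.9}
$$

The second inequality comes from squaring the first and using $|z|^2+F^4\ge2|z|F^2$.

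Second, $\langle\mathcal L_0v,v\rangle=z\langle\mathcal L_1u,u\rangle$, and both scalar products are real. Hence

$$
\langle\mathcal L_1u,u\rangle=\langle\mathcal L_0v,v\rangle=0\qquad\text{if }\beta\ne0 . \tag{2.10}
$$

In that case the constant $\varepsilon$ in $4q^2-\varepsilon$ can be replaced by any other. For nonreal eigenvalues of the cn wave, (2.9) therefore holds with $d=2$.

Third, the eigenvalues are the zeros of the entire function $\det(\mathcal M(z)-e^{i\kappa})$, where $\mathcal M$ is the monodromy matrix of (2.7). By (2.9), this function is not identically zero. By Hurwitz's theorem, the eigenvalues at $\kappa=0$ and $\kappa=\pi$ are then limits of eigenvalues with $0<\kappa<\pi$. **It is thus enough to check (2.8) for $0<\kappa<\pi$**, and we assume this range unless stated otherwise.

## III. Instability to quasiperiodic perturbations

### A. An index criterion

Suppose that, for some $\kappa$, both $\mathcal L_0$ and $\mathcal L_1$ are invertible and $n(\mathcal L_0)\ne n(\mathcal L_1)$. Then (2.7) has a negative eigenvalue. This is the criterion of Jones and Grillakis [13], and its proof here is short.

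The products $\mathcal L_0\mathcal L_1$ and $\mathcal L_1\mathcal L_0$ have the same nonzero eigenvalues, so we may assume $n(\mathcal L_0)>n(\mathcal L_1)$. For large $r$, the form of $\mathcal L_1+r\mathcal L_0^{-1}$ is negative on the negative eigenspace of $\mathcal L_0$. One of the eigenvalues of this operator is therefore positive at $r=0$ and negative for large $r$. If it vanishes at $r$, then $z=-r$ is an eigenvalue of (2.7).

For a given $\varepsilon$, the operator $\mathcal L_0$ fails to be invertible for at most one $\kappa\in(0,\pi)$. We always avoid that value.

### B. Instability of $\mathrm{cn}^+$

For the cn wave, $\nu_2(\kappa)\to k^2$ as $\kappa\to\pi$. If $\varepsilon>k^2$, then $n(\mathcal L_0)\ge2$ for $\kappa$ near $\pi$, while $n(\mathcal L_1)=1$.

Hence $\mathrm{cn}^+$ is unstable, for any damping, when $(3k^2-2)s>k^2$.

### C. Instability of $\mathrm{dn}^+$

All gaps of $\mathcal L$ above the first are closed. Therefore

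$$
\varepsilon_*(k):=\nu_2(0)=\nu_3(0)
$$

is a double periodic eigenvalue, with one even and one odd eigenfunction.

If $\varepsilon<\varepsilon_*$, then $n(\mathcal L_0)\le1$ for small $\kappa$. If $\varepsilon>\varepsilon_*$, then $n(\mathcal L_0)\ge3$ for small $\kappa$. Since $n(\mathcal L_1)=2$, the criterion applies in both cases.

In the Appendix we show that $\varepsilon_*$ is the unique root $\nu>1$ of

$$
\Theta(\nu):=\sqrt{\nu(\nu-1)(\nu-k'^2)}\int_0^K\frac{dX}{\nu-\mathrm{dn}^2X}=\pi, \tag{3.1}
$$

and that $\omega<\varepsilon_*<2\omega$. As $\varepsilon=2s\omega/(1+s)$, we conclude that $\mathrm{dn}^+$ is unstable unless

$$
s=s_*(k):=\frac{\varepsilon_*}{2\omega-\varepsilon_*}>1 . \tag{3.2}
$$

In particular, it is unstable throughout the strip $\gamma\le h\le\sqrt{1+\gamma^2}$.

### D. The exceptional $\mathrm{dn}^+$ waves

We now show that the curve (3.2) cannot be removed from this statement. Let $\varepsilon=\varepsilon_*$ and $m=k^2$, and put

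$$
E(z,\kappa,m)=e^{-2i\kappa}\det(\mathcal M-e^{i\kappa}).
$$

The number $\varepsilon_*$ is a simple eigenvalue of $\mathcal L$ on odd periodic functions, so it is analytic in $m$ near $0$. Hence so is $E$. The reflection $X\to-X$ makes $\mathcal M$ similar to $\mathcal M^{-1}$, and $\det\mathcal M=1$. Hence $E$ is even in $\kappa$.

At $m=0$ we have $\varepsilon_*=4$, $2K=\pi$ and $\mathcal L_0=\mathcal L_1=-\partial_X^2-4$. Thus

$$
E(z,\kappa,0)=\prod_\pm\Big(2\cos\kappa-2\cos\pi\sqrt{4\pm\sqrt z}\Big),
$$

which has a double zero at $z=0$ when $\kappa=0$. By the Weierstrass preparation theorem, the small eigenvalues for small $\kappa$ and $m$ are the roots of

$$
z^2-c_1z+c_0=0,
$$

where $c_0$ and $c_1$ are analytic in $(\kappa,m)$ and even in $\kappa$.

Consider $z=0$. Each of $\mathcal L_0$ and $\mathcal L_1$ annihilates a periodic function, so all four Floquet multipliers of $\mathcal L_0\mathcal L_1u=0$ equal 1. Therefore $E(0,\kappa,m)=(2\cos\kappa-2)^2$, and $c_0$ is divisible by $\kappa^4$.

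For $m>0$, the same equation has two independent periodic solutions. They are $q'$ and $\mathcal L_1^{-1}\phi_e$, where $\phi_e$ is the even null function of $\mathcal L_0$; note that $\mathcal L_1$ is invertible on even periodic functions. Hence $E(z,0,m)$ has a double zero at $z=0$. This gives $c_1(0,m)=0$, so $c_1$ is divisible by $\kappa^2$.

It follows that $z/\kappa^2$ solves a monic quadratic equation with analytic coefficients. At $m=0$ the small eigenvalues are $z=(4\kappa/\pi\pm\kappa^2/\pi^2)^2$. Therefore both roots satisfy

$$
z/\kappa^2\to16/\pi^2\qquad\text{as }(\kappa,m)\to(0,0).
$$

For $\kappa$ bounded away from $0$ there are no small eigenvalues, because $E(0,\kappa,m)\neq0$. So there is $r_0>0$ such that, for all small $k$, every eigenvalue with $|z|\le r_0$ satisfies $|z|\le2\alpha$.

Now $d=\max|4q^2-\varepsilon_*|=O(k^2)$. Once $d^2\le r_0$, Eq. (2.9) extends $|z|\le2\alpha$ to all eigenvalues. Using (2.9) again,

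$$
\beta^2=(|z|-\alpha)(|z|+\alpha)\le\tfrac32d^2\alpha .
$$

We conclude that for small $k$ the $\mathrm{dn}^+$ wave with $s=s_*(k)$ is stable whenever $\Gamma\ge d$.

## IV. The cn wave with $h=\gamma$

From here on, $q=k\,\mathrm{cn}$. When $h=\gamma$ we have $\varepsilon=0$, and (2.7) is the stability problem of the unperturbed NLS equation. In this section we prove that all its eigenvalues satisfy

$$
\beta^2\le16k^2k'^2\,\alpha . \tag{4.1}
$$

### A. Factorisation

Given a smooth $u$ satisfying (2.5), let $Y$ be the unique function with

$$
Y'=2qu,\qquad Y(X+2K)=-e^{i\kappa}Y(X).
$$

Define $\mathcal Du=\mathcal Lu-2q^2u-2q'Y$. Then

$$
\mathcal L\mathcal L_1=\mathcal D^2+4k^2k'^2 . \tag{4.2}
$$

This is a form of the squared-eigenfunction connection used in [10,11], and $\mathcal D-\omega$ is the recursion operator of the modified KdV hierarchy. We verify (4.2) directly in the Appendix.

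Let $z$ be an eigenvalue of $\mathcal L\mathcal L_1$, and let $\mu^2=z-4k^2k'^2$. Then $(\mathcal D-\mu)(\mathcal D+\mu)$ has a null vector, so one of $\pm\mu$ is an eigenvalue of $\mathcal D$. Calling this eigenvalue $w+\omega$, we have

$$
z=Z(w):=(w+\omega)^2+4k^2k'^2 . \tag{4.3}
$$

Suppose that $w=\xi^2\ne0$ and $\mathcal Du=(w+\omega)u$. Then the vector $\mathbf y=\big(-(u'+2qY)/\xi,\;u,\;Y\big)$ solves

$$
y_1'=\xi y_2,\qquad y_2'=-\xi y_1-2qy_3,\qquad y_3'=2qy_2 . \tag{4.4}
$$

Its Floquet multiplier over the period $4K$ is $e^{2i\kappa}\ne1$.

### B. Location of $w$

The matrix of (4.4) is antisymmetric. Its monodromy over $4K$ thus lies in $SO(3,\mathbb C)$ and has eigenvalues $1,\tau,\tau^{-1}$. The sum $\tau+\tau^{-1}$ is entire and even in $\xi$, hence entire in $w$. Put

$$
\Lambda(w)=\big|\ln|\tau|\big|,\qquad\Sigma=\{w:\Lambda(w)=0\}.
$$

The function $\Lambda$ is the Green function of the complement of $[-2,2]$, evaluated at $\tau+\tau^{-1}$. It is therefore continuous, subharmonic, and harmonic outside $\Sigma$.

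Differentiating $|\mathbf y|^2$ gives $\Lambda\le4K|\operatorname{Im}\xi|$. In particular, $[0,\infty)\subset\Sigma$. Every $w$ obtained in Sec. IV A thus lies in $\Sigma$. We claim that

$$
|\operatorname{Im}w|\le2kk'\qquad\text{on }\Sigma . \tag{4.5}
$$

The claim is an analogue of the convex-hull property of sets of minimal capacity [14]. We prove it by reflection.

The system (4.4) has the periodic solution

$$
\mathbf p=(2\xi q,\;2q',\;2q^2-w-\omega),\qquad p_1^2+p_2^2+p_3^2=Z(w).
$$

Call $w$ *regular* if $wZ(w)\ne0$. The only irregular points are $0$ and $-\omega\pm2ikk'$.

At a regular point, the plane orthogonal to $\mathbf p(0)$ is nondegenerate, and the monodromy acts on it as an element of $SO(2,\mathbb C)$. It therefore preserves each of the two isotropic lines of this plane, with eigenvalues $\tau^{\pm1}$. These lines depend analytically on $w$. Hence **$\tau$ can be chosen analytic near every regular point.**

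We also need a rough bound on $\Sigma$. At a regular point of $\Sigma$, take an isotropic Floquet solution and put $a_\pm=y_1\pm iy_2$. Then

$$
a_\pm'=\mp i\xi a_\pm\mp2iqy_3,\qquad|y_3|^2=|a_+a_-|,
$$

and $|a_\pm|$ are periodic. Integrating $(|a_+|^2-|a_-|^2)'$ over a period gives

$$
|\operatorname{Im}\xi|\int(|a_+|^2+|a_-|^2)\le2\int|y_3|\,(|a_+|+|a_-|)\le2\int(|a_+|^2+|a_-|^2).
$$

So $|\operatorname{Im}\sqrt w|\le2$ on $\Sigma$. This also holds at the irregular points, where $|w|\le1$.

Fix $\delta>0$. By the last bound, the function $\ell(w)=\operatorname{Im}w-\delta\operatorname{Re}w$ attains its maximum over $\Sigma$ at some point $w_0$. Let $\Pi$ be the half-plane $\ell<\ell(w_0)$, and let $\hat w$ be the mirror image of $w$ in its boundary.

For $w\in\Pi$, the point $\hat w$ lies outside $\Sigma$. Hence

$$
\Phi(w)=\Lambda(w)-\Lambda(\hat w)
$$

is subharmonic in $\Pi$. It vanishes on the boundary and is $O(|w|^{1/2})$ at infinity, so $\Phi\le0$ by the Phragmén–Lindelöf principle. For large positive $w$ we have $\Phi<0$, so $\Phi<0$ throughout $\Pi$. By Hopf's lemma, if $\mathbf n$ is the inward normal,

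$$
\Phi(w_0+r\mathbf n)\le-cr
$$

for some $c>0$ and all small $r>0$.

If $w_0$ were regular, $\ln|\tau|$ would be a smooth function vanishing at $w_0$. Its absolute values at $w_0\pm r\mathbf n$ would then differ by $O(r^2)$, which is a contradiction. So $w_0$ is one of the three irregular points. Letting $\delta\to0$, and using the symmetry of $\Sigma$ under conjugation, we obtain (4.5).

### C. The stability region

By (4.3) and (4.5),

$$
\alpha\ge(\operatorname{Re}w+\omega)^2,\qquad\beta=2(\operatorname{Re}w+\omega)\operatorname{Im}w .
$$

Together with (4.5), these give (4.1).

Comparing (4.1) with (2.8), we conclude that the cn wave with $h=\gamma$ is stable if $\Gamma\ge2kk'$. Equivalently, it is stable if

$$
\gamma\ge\frac{2kk'}{2k^2-1},\qquad\text{that is,}\qquad k^2\ge\frac12\Big(1+\frac1{\sqrt{1+\gamma^2}}\Big). \tag{4.6}
$$

This proves the existence of the stability region found numerically in [8].

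## V. The $\mathrm{cn}^+$ wave with $h>\gamma$

Let $0<\varepsilon\le k^2$. By (2.3), each of $\mathcal L_0$ and $\mathcal L_1$ is invertible and has exactly one negative eigenvalue. We shall repeatedly use the following property of such an operator $M$.

> **(P)** If $f\ne0$, $\langle Mf,f\rangle\le0$ and $\langle Mf,g\rangle=0$, then $\langle Mg,g\rangle\ge0$. The inequality is strict unless $g$ is a multiple of $f$.

Indeed, otherwise the form of $M$ would be nonpositive on a two-dimensional space. That space would contain a nonzero vector orthogonal to the negative eigenvector of $M$, and on such a vector the form is positive.

### A. A reference eigenfunction

Write $[f,g]=\langle\mathcal L_1f,g\rangle$. With this product, the $H^1$ functions satisfying (2.5) form a Pontryagin space with one negative square. The operator $\mathcal L_1^{-1}\mathcal L^{-1}$ is bounded, injective and self-adjoint in this space.

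By Pontryagin's theorem [15], every bounded self-adjoint operator in such a space has an eigenvector of nonpositive square. (For its use in counting unstable eigenvalues, see [16].) There is therefore a solution of the *integrable* problem with

$$
\mathcal L_1u_0=v_0,\qquad\mathcal Lv_0=z_0u_0,\qquad[u_0,u_0]\le0,\qquad\|v_0\|=1 .
$$

By (4.1), the number $z_0=\alpha_0+i\beta_0$ satisfies

$$
\beta_0^2\le4\alpha_0 . \tag{5.1}
$$

Thus $z_0$ is either nonreal or positive. In either case,

$$
\langle\mathcal Lv_0,v_0\rangle=z_0[u_0,u_0]\le0 . \tag{5.2}
$$

Put $\rho=\|qv_0\|^2\le k^2$. Equation (5.2) says that $\|v_0'\|^2\le2\rho-\omega$. It follows that

$$
2\rho\ge\omega,\qquad k^2\|v_0'\|^2\le\rho,\qquad[v_0,v_0]\le-4\rho . \tag{5.3}
$$

### B. Absence of negative eigenvalues

Let $f\ne0$ be orthogonal to $v_0$. Then $[u_0,f]=0$, and (P) gives $\langle\mathcal L_1f,f\rangle\ge0$. Also $\langle\mathcal L_0v_0,v_0\rangle<0$ by (5.2), so (P) applied to $v_0$ and $\mathcal L_0^{-1}f$ gives $\langle\mathcal L_0^{-1}f,f\rangle>0$. Hence, for $r>0$, the form of $\mathcal L_1+r\mathcal L_0^{-1}$ is positive on the hyperplane orthogonal to $v_0$.

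The same form is negative on the lowest eigenfunction $\phi$ of $\mathcal L$, because $\nu_1<0$. If $z=-r$ were an eigenvalue of (2.7), then $u$ would be a null vector of $\mathcal L_1+r\mathcal L_0^{-1}$. The form would be nonpositive on the two-dimensional span of $u$ and $\phi$. This span meets the hyperplane nontrivially, which is a contradiction.

All real eigenvalues are therefore positive.

### C. Complex eigenvalues

Let $z=\alpha+i\beta$ be a nonreal eigenvalue of (2.7). Taking the scalar product of $\mathcal L_0v=zu$ with $v_0$, we find

$$
z\langle u,v_0\rangle=\bar z_0\langle u,v_0\rangle-\varepsilon\langle u,\mathcal L_1v_0\rangle .
$$

In other words,

$$
\langle u,g\rangle=0,\qquad\text{where}\quad g=\mathcal L_1v_0+\bar\zeta v_0,\quad\zeta=\frac{z-\bar z_0}{\varepsilon}. \tag{5.4}
$$

We use this orthogonality twice, once for each of the two forms in (2.10).

*The real part.* Since $g=\mathcal L_1(v_0+\bar\zeta u_0)$, Eq. (5.4) reads $[u,v_0+\bar\zeta u_0]=0$. As $[u,u]=0$, property (P) gives

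$$
0\le[v_0,v_0]+2\operatorname{Re}\zeta+|\zeta|^2[u_0,u_0]\le-4\rho+2\operatorname{Re}\zeta .
$$

Hence

$$
\sigma:=\alpha-\alpha_0\ge2\varepsilon\rho\ge\varepsilon\omega . \tag{5.5}
$$

The complex eigenvalues thus lie to the right of $z_0$, and in particular in the right half-plane.

*The imaginary part.* Equation (5.4) also reads $\langle\mathcal L_0v,g\rangle=0$. As $\langle\mathcal L_0v,v\rangle=0$, property (P) gives

$$
\varepsilon\|g\|^2\le\langle\mathcal Lg,g\rangle .
$$

On the left, $\|g\|\ge|\operatorname{Im}\langle g,v_0\rangle|=|\operatorname{Im}\zeta|$. On the right, we use (5.2) and $\langle\mathcal Lv_0,\mathcal L_1v_0\rangle=z_0$ to get

$$
\langle\mathcal Lg,g\rangle\le B+2\operatorname{Re}(\bar\zeta z_0),\qquad B:=\langle\mathcal L\mathcal L_1v_0,\mathcal L_1v_0\rangle .
$$

Now multiply by $\varepsilon$ and substitute $\varepsilon\zeta=\sigma+i(\beta+\beta_0)$. The terms containing $\beta\beta_0$ cancel, leaving

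$$
\beta^2\le\beta_0^2+2\sigma\alpha_0+\varepsilon B . \tag{5.6}
$$

In the Appendix we show that

$$
B\le4\alpha_0+48\rho . \tag{5.7}
$$

Since $\varepsilon<1$, Eqs. (5.5) and (5.7) give $\varepsilon B\le4\alpha_0+24\sigma$. With (5.1) and $\alpha=\alpha_0+\sigma$, Eq. (5.6) becomes

$$
\beta^2\le8\alpha_0+(24+2\alpha_0)\sigma\le(24+2\alpha)\,\alpha . \tag{5.8}
$$

### D. The damping threshold

Equation (2.9) with $d=2$ gives $|z|\le\alpha+2$, that is, $\beta^2\le4\alpha+4$. We use this for $\alpha\ge1/5$, and (5.8) for $\alpha\le1/5$. Together with Sec. V B, and Sec. IV for $\varepsilon=0$, this shows that every eigenvalue satisfies

$$
\beta^2\le24.4\,\alpha\qquad(0\le\varepsilon\le k^2).
$$

By Sec. II C, the same holds at $\kappa=0$ and $\kappa=\pi$.

Define

$$
\Gamma_c^2=\sup\frac{\beta^2}{4\alpha},\qquad\gamma_c=b^2\Gamma_c ,
$$

where the supremum is over all $\kappa$ and all nonzero eigenvalues. The quantity $\gamma_c$ depends only on $k$ and $s$, and $\Gamma_c^2\le6.1<25/4$. By (2.8), the wave is stable if and only if $\gamma\ge\gamma_c$.

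Together with Sec. III B, this proves the criterion (1.2) and the bound (1.3).

### E. Long waves: stability for arbitrary damping

Fix $s\in(0,1/20)$. Suppose that there are nonreal eigenvalues for a sequence of moduli $k\to1$. Normalise $\|v\|=1$, and put $\rho_v=\|qv\|^2$.

The first inequality in (2.9) gives $|z|\,\|u\|^2\le1+2\|u\|$, and (5.5) gives $|z|\ge\varepsilon\omega$. Hence $\|u\|$ stays bounded along the sequence.

For the cn wave $R=\sqrt{3+\omega^2}$. By (2.3), the spectrum of $\mathcal L_1$ therefore lies in $[-3,3k'^2]\cup[1,\infty)$. On this set $\mu(\mu+3)(\mu-1)\ge-9k'^2$. Using (2.10), we obtain

$$
-9k'^2\|u\|^2\le\big\langle(\mathcal L_1^3+2\mathcal L_1^2-3\mathcal L_1)u,u\big\rangle=\varepsilon-4\rho_v+2 .
$$

Thus $4\rho_v\le2+\varepsilon+o(1)$.

On the other hand, we show in the Appendix that

$$
\|v'\|^2\ge\frac34\rho_v-\frac14-\frac1{2K}. \tag{5.9}
$$

By (2.10), $\varepsilon=\|v'\|^2+\omega-2\rho_v$. Hence $5\rho_v\ge3-4\varepsilon-o(1)$.

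The two bounds on $\rho_v$ require $\lim\varepsilon\ge2/21$. But $\lim\varepsilon=2s/(1+s)<2/21$, which is a contradiction.

We conclude that for $0<s<1/20$ and $k$ close enough to 1, all eigenvalues are real and nonnegative, so $\gamma_c=0$. Long cn waves are unstable in the unperturbed NLS equation, but an arbitrarily weak drive and damping can stabilise them.

### F. Nonlinear stability

Let $0<\varepsilon<k^2$ and $\Gamma>\Gamma_c$. Consider perturbations $\mathbf w=(U,V)$ in $H^1$ with period $4KN$, for any fixed integer $N\ge1$. Scalar products are now taken over this period.

All nonzero $z$ satisfy (2.8) strictly. Hence $\eta=0$ is the only eigenvalue of (2.2) with $\operatorname{Re}\eta\ge0$. Since $\mathcal L_0$ is invertible, its eigenspace is spanned by $(q',0)$.

A generalised eigenvector would satisfy $\mathcal L_0V=q'$ and $\mathcal L_1U=-2\Gamma V$. This requires $\langle\mathcal L_0^{-1}q',q'\rangle=0$. However, $q'$ is odd and $2K$-antiperiodic, and on such functions $\mathcal L_0\ge k^2-\varepsilon>0$. So the zero eigenvalue is simple.

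Next, along solutions of (2.2), the form

$$
H=\langle\mathcal L_1U,U\rangle+\langle\mathcal L_0V,V\rangle+2\Gamma\langle U,V\rangle
$$

obeys $H_T=-2\Gamma H$. It differs from $\|\mathbf w\|_{H^1}^2$ by $O(\|\mathbf w\|_{L^2}^2)$. The evolution operator $S(T)$ of (2.2) is bounded in $L^2$, so

$$
\|S(1)\mathbf w\|_{H^1}^2\le e^{-2\Gamma}\|\mathbf w\|_{H^1}^2+C\|\mathbf w\|_{L^2}^2 .
$$

Restricting this to high Fourier modes shows that $S(1)$ is the sum of a finite-rank operator and a strict contraction.

Such a quasi-compact semigroup decays exponentially on the spectral complement of its finitely many eigenvalues with $\operatorname{Re}\eta\ge0$ [17, Theorem V.3.7]. Here this means exponential decay on the complement of $(q',0)$.

The remaining argument is standard [18, Chap. 4]. We write the solution as $(q(X+\chi(T)),0)+\mathbf w$, with $\mathbf w$ in that complement. Since $H^1$ is an algebra, both $\chi_T$ and the nonlinear terms in the equation for $\mathbf w$ are $O\big((|\chi|+\|\mathbf w\|_{H^1})\|\mathbf w\|_{H^1}\big)$. For small initial data, Duhamel's formula then gives exponential decay of $\mathbf w$ and convergence of $\chi$.

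Thus every solution of (1.1) that has $N$ times the period of the wave, and starts close enough to it in $H^1$, converges exponentially to a nearby translate of the wave. The size of the neighbourhood and the rate of convergence depend on $N$.

## Appendix: Auxiliary identities and inequalities

**1.** We verify (4.2). The function that plays the role of $Y$ for $\mathcal Du$ is

$$
Y_1=2(q'u-qu'-q^2Y),
$$

because it has the multiplier $-e^{i\kappa}$ and $Y_1'=2q\,\mathcal Du$. Since $\mathcal L_1u=\mathcal Du+2(q'Y-q^2u)$, we have

$$
\tfrac12(\mathcal L\mathcal L_1-\mathcal D^2)u=\mathcal L(q'Y)-\mathcal L(q^2u)+q^2\mathcal Du+q'Y_1 .
$$

Using $\mathcal Lq'=4q^2q'$, we find

$$
\begin{aligned}
\mathcal L(q'Y)&=4q^2q'Y-4qq''u-2q'^2u-2qq'u',\\
\mathcal L(q^2u)&=q^2\mathcal Lu-4qq'u'-2(q'^2+qq'')u .
\end{aligned}
$$

The terms containing $Y$, $u'$ and $\mathcal Lu$ cancel. What remains is $2(q'^2-qq''-q^4)u$, which equals $2k^2k'^2u$ by (2.1).

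**2.** We prove (5.7). For a smooth $y$ with a unimodular multiplier, and for $\chi=q$ or $\chi=q^2$, integration by parts gives

$$
\langle\mathcal L(\chi y),\chi y\rangle=\operatorname{Re}\langle\mathcal Ly,\chi^2y\rangle+\|\chi'y\|^2,\qquad\langle\mathcal L(qy),qy\rangle=\|qy'\|^2 . \tag{A1}
$$

Put $f=\mathcal Lv_0=z_0u_0$. Then

$$
[f,f]\le0,\qquad\mathcal L_1v_0=f-4q^2v_0,\qquad\mathcal Lf=z_0v_0+4q^2f .
$$

Let $I=\langle\mathcal L(q^2v_0),q^2v_0\rangle$. By (A1), $I\ge0$ and $\operatorname{Re}\langle f,q^4v_0\rangle=I-4\|qq'v_0\|^2$. Therefore

$$
\begin{aligned}
B&=\langle\mathcal Lf,f\rangle-8\operatorname{Re}\langle\mathcal Lf,q^2v_0\rangle+16I\\
&=[f,f]+4\|qf\|^2-8\alpha_0\rho-16I+128\|qq'v_0\|^2\\
&\le4\|f\|^2+32\rho ,
\end{aligned}
$$

where the last step uses (2.1).

Finally, take the real part of $\langle f,\mathcal L_1v_0\rangle=z_0$. By (A1) and (5.3),

$$
\|f\|^2=\alpha_0+4\operatorname{Re}\langle f,q^2v_0\rangle\le\alpha_0+4\|qv_0'\|^2\le\alpha_0+4\rho .
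$$

This gives (5.7).

**3.** We locate $\varepsilon_*$. Here $q=\mathrm{dn}$, and $\varepsilon_*$ is the lowest Dirichlet eigenvalue of $\mathcal L$ on $[0,K]$. For $\nu>1$, Hermite's solution of $\mathcal Ly=\nu y$ vanishing at the origin is

$$
y=\sqrt{\nu-q^2}\,\sin\left(\sqrt{\nu(\nu-1)(\nu-k'^2)}\int_0^X\frac{dX'}{\nu-q^2}\right).
$$

By Sturm's theorem, $\Theta(\nu)-\pi$ has the sign of $\nu-\varepsilon_*$. This proves (3.1).

Take $\nu=\omega$ and integrate with respect to the Jacobi amplitude $\varphi$. Put $P=k'^2+k^2\cos^2\varphi$ and $Q=k'^2+k^2\sin^2\varphi$, so that $P+Q=\omega$. Then

$$
\Theta(\omega)=k'\int_0^{\pi/2}\frac1Q\sqrt{\frac\omega P}\,d\varphi<k'\int_0^{\pi/2}\Big(\frac1P+\frac1Q\Big)d\varphi=\pi .
$$

Hence $\varepsilon_*>\omega$.

For the upper bound we use the trial function $q'$, which gives $\varepsilon_*\le4\int q^2q'^2\big/\!\int q'^2$. In the variable $r=q^2$, the measure $q'^2dX$ is proportional to

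$$
r^{-1/2}\sqrt{(1-r)(r-k'^2)}\;dr .
$$

This is a decreasing function times a weight symmetric about $r=\omega/2$. The mean of $r$ is therefore less than $\omega/2$, and $\varepsilon_*<2\omega$.

**4.** We prove (5.9). The amplitude $\varphi=\operatorname{am}X$ satisfies $\varphi'\ge\cos\varphi$. Hence $0\le q\le\operatorname{sech}X$ on $[-K,K]$. Let

$$
G=\tfrac12\Big(\tanh X-\frac XK\tanh K\Big).
$$

Then $G(\pm K)=0$, and $|G|\le\frac12|\tanh X|$ on $[-K,K]$. Consequently,

$$
G^2-G'\le\frac14-\frac34\operatorname{sech}^2X+\frac1{2K}\le\frac14-\frac34q^2+\frac1{2K}.
$$

The inequality (5.9) now follows from

$$
0\le\|v'+Gv\|^2=\|v'\|^2+\int_{-K}^K(G^2-G')|v|^2\,dX .
$$
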